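\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\Crit{\operatorname{Crit}}
\begin{document}

\title{Composition of Fourier integral operators with stable singularities,
and marine seismic imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearized seismic imaging leads to the normal operator $F^*F$ of a Fourier
integral operator whose canonical relation has singular projections. Such
compositions have been described for folds, cusps and a few related
singularities. We extend the clean intersection calculus by replacing the
submersion which occurs in it with an arbitrary stable map, of any corank. Up to
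an elliptic Fourier integral operator, the kernel of an elliptic composition is
then the Fourier transform of the pushforward of a symbol, so that there is one
model for each singularity type. For $F^*F$ the only geometric hypothesis is the
stability of one projection, which is generic in dimensions two and three. In
the marine geometry we verify it for a generic soundspeed, with no restriction
on the caustics. The normal operator is built from seven types of singularities,
and all of its artifacts are $\frac12$ order smoother than its
pseudodifferential part.
\end{abstract}

\section{Introduction}

Reflection seismology seeks the singularities of the soundspeed in the Earth
from echoes recorded at the surface. Once the problem is linearized about a
smooth background $c_0$, the data arise from the unknown perturbation through a
Fourier integral operator (FIO) $F$, and an image is formed by applying $F^*$ to
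them. The content of the image is thus governed by the normal operator $F^*F$.
For a single source and a background without caustics, this is a
pseudodifferential operator ($\Psi$DO), by work of Beylkin \cite{be}. For larger
data sets the same holds under traveltime injectivity conditions
\cite{nosy,ksv,st}. In general, however, the composition is neither transverse
nor clean, and the image contains artifacts.

Such compositions have been analyzed one singularity at a time. For a single
source and fold caustics, Nolan \cite{no} and Felea \cite{fel} placed $F^*F$ in
one of the paired Lagrangian classes $I^{p,l}$ of \cite{meuh,guuh}. Felea and
Greenleaf \cite{fg1} did the same for the \emph{marine} geometry, in which
source and receiver lie on a common line $x_2=\mathrm{const}$. They treated
canonical relations for which one projection is a submersion with folds and the
other a cross cap, under nonradiality assumptions, and found an artifact
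$\frac12$ order smoother than the pseudodifferential part. For cusps the
artifact is carried by a singular Lagrangian, the open umbrella \cite{fg2,fn}.
Related compositions occur in integral geometry \cite{gruh1,gruh2} and in
borehole imaging \cite{fggn}. We know of no such result for stable singularities
beyond the cusp, and in \cite{fg2} a usable description of general compositions
is called ``a distant prospect''. Our aim is to treat all stable singularities at
once.

We recall the definition of $F$. The Earth is $\{x_3>0\}\subset\R^3$. For a
source $s$ on the surface, the background field and its perturbation solve
\begin{align*}
(c_0^{-2}\p_t^2-\triangle)p_0&=\delta(t)\delta(x-s),\\
(c_0^{-2}\p_t^2-\triangle)\delta p&=2c_0^{-3}\,\delta c\;\p_t^2p_0,
\end{align*}
and vanish for $t<0$. The marine operator $F$ sends $\delta c$ to the values of
$\delta p$ at the surface points $r$ with $r_2=s_2$.

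Our first result, Theorem \ref{main}, extends the clean intersection calculus of
Duistermaat and Guillemin \cite{dugu} and Weinstein \cite{we}. There the symbol
of a composition is obtained by integrating over the fibers of a submersion
$\pi$. We show that the same recipe describes the whole composition, artifacts
included, when $\pi$ is any stable map. For the normal operator of
$F\in I^m(X,Y;C)$, the map in question is the projection $\pi_R:C\to T^*Y$. If
$\pi_R$ is stable at a point, and $F$ is elliptic there and microsupported
nearby, then microlocally
\begin{equation}\label{intro}
K_{F^*F}=U\Big(\int_C e^{iw\cdot\pi_R(v)}a(v)\,dv\Big).
\end{equation}
Here $\pi_R$ is written in any homogeneous coordinates, $a$ is a standard
symbol, and $U$ is an elliptic FIO associated with a canonical transformation.
In particular, the artifact is carried by a copy of the conormal variety of the
set of critical values of $\pi_R$. Nothing is assumed about the other projection
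or about radial points. Stability of $\pi_R$ is a generic condition when
$\dim Y\le3$. In every dimension, a weaker generic condition still gives a symbol
calculus and iterated regularity.

Our second result, Theorem \ref{marine}, concerns marine surveys without zero
offsets or direct rays through the target. For a generic soundspeed $\pi_R$ is
stable, with singularities of types $A_1,\dots,A_5,D_4,D_5$ only, the first being
the fold of \cite{fg1}. The operator $F^*F$ is a sum of the corresponding models
and of standard operators. \emph{Thus the gain of $\frac12$ in the order of the
artifacts, found in \cite{fg1} for folds, holds for a generic background whatever
its caustics.}

Earlier proofs start from an exact \cite{meta} or weak \cite{gruh2,fg1,fg2}
normal form for the canonical relation. We instead normalize the phase of the
composition, using canonical transformations of the product. That phase is an
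unfolding of $\pi$, and unfoldings of stable maps are trivial. The use of
Mather's theory for oscillatory integrals goes back to the study of caustics by
Arnold and Duistermaat \cite{agv,du}. Pushing forward an amplitude by a fold or a
cusp is a step in \cite{fel,fg1,fg2}. Iterated regularity, an idea of Melrose,
was applied to compositions in \cite{gruh2}. Generic soundspeeds were considered,
for the full data set, by Stolk \cite{st}.

In \S2 we describe the compositions to be studied and collect the singularity
theory needed. The relevant classes of distributions are introduced in \S3. In
\S4 we find the generic singularities of the marine geometry. The model phase is
analyzed in \S5, and the two theorems are stated and proved in \S6.

\section{Singular compositions and stable maps}

Canonical relations are conic and avoid both zero sections. Symbols are
classical. Maps between conic manifolds, and coordinates on them, are homogeneous
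of degree one.

Let $C_1\subset T^*X\times T^*Y$ and $C_2\subset T^*Y\times T^*Z$ be canonical
relations. Then $C_1\circ C_2$ is the projection of the fiber product
\[
\mathcal P=\{(\alpha,\beta,\gamma):(\alpha,\beta)\in C_1,\ (\beta,\gamma)\in C_2\},
\]
which need not be a manifold. We ask only that the part of it lying over a third
canonical relation $C_0\subset T^*X\times T^*Z$ be one.

\begin{definition}\label{def-clean}
The composition $C_1\circ C_2$ is \emph{clean over} $C_0$ if
\[
V=\{(\alpha,\beta,\gamma):(\alpha,\beta)\in C_1,\ (\beta,\gamma)\in C_2,\
(\alpha,\gamma)\in C_0\}
\]
is a manifold whose tangent spaces are defined by the same three conditions on
tangent vectors. We write $\pi:V\to C_0$ for the projection and put
$e=\dim V-\dim C_0$.
\end{definition}

A clean composition of excess $e$ is locally clean over $C_0=C_1\circ C_2$, and
$\pi$ is then a submersion. On the other hand, for \emph{every} canonical relation
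$C\subset T^*X\times T^*Y$, the composition $C^t\circ C$ is clean over the
diagonal $\Delta$. Indeed, for points and for tangent vectors alike, the three
conditions say that $\alpha=\gamma$ and $(\beta,\gamma)\in C$. In this case
\begin{equation}\label{normal}
V=C,\qquad \pi=\pi_R,\qquad e=\dim X-\dim Y .
\end{equation}

\begin{definition}
A germ $f:(\R^a,0)\to(\R^b,0)$ is \emph{stable} if each germ $G:(\R^a,0)\to\R^b$
can be written as $G=df\cdot\xi+\eta\circ f$ with smooth vector fields
$\xi,\eta$. It is \emph{one-generic} if $t\mapsto df(t)$ is transversal at $0$ to
the manifold of matrices having the rank of $df(0)$. A map $\pi$ of conic
manifolds is called stable or one-generic at $v_0$ if the induced map $\bar\pi$ of
the spaces of rays has that property.
\end{definition}

Submersions, immersions, submersions with folds, cross caps and all Morin
singularities are stable, and there are stable germs of every corank. We use the
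following results of Mather \cite{ma} and Martinet \cite{mar}.

\begin{itemize}
\item[(M1)] A stable germ $f$ is one-generic, and is a submersion at the points of
$f^{-1}(0)\setminus0$ near $0$. If $f_w$ is a smooth family with $f_0=f$, there are
smooth families of local diffeomorphisms $g_w,h_w$, equal to the identity for
$w=0$, such that $f_w\circ g_w=h_w\circ f$.

\item[(M2)] For maps into a manifold of dimension at most five, there are an
integer $k$ and finitely many submanifolds of the space of $k$-jets, each a union
of contact classes, such that a map whose $k$-jet is transversal to all of them is
stable at every point.

\item[(M3)] A real function $\Gamma(z,\theta)$ is called \emph{versal} at a zero
$(z_0,\theta_0)$ if, on $z=z_0$, each germ in $\theta$ is a linear combination of
the $\Gamma_{z_j}$ modulo the ideal $(\Gamma,\Gamma_\theta)$. In that case
$d\Gamma\ne0$ and the projection of $\{\Gamma=0\}$ to the $z$ variables is stable.
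Up to diffeomorphisms, the projection is determined by the number of these
variables and the contact class of $\Gamma(z_0,\cdot)$.
\end{itemize}

We need a homogeneous form of (M1).

\begin{lemma}\label{triv}
Let $V$ be an open cone in $\R^M\setminus0$, and let $\pi:V\to\R^N\setminus0$ be
stable at $v_0$.

(a) If $\pi(v,w)$ is a smooth family of homogeneous maps with $\pi(v,0)=\pi(v)$,
then near $(v_0,0)$ we have $\pi(g_w(v),w)=h_w(\pi(v))$, where $g_w,h_w$ are smooth
families of homogeneous diffeomorphisms equal to the identity for $w=0$.

(b) There is a fixed conic neighborhood of $(v_0,0)$ on which every smooth
$G(v,w)$, with values in $\R^N$ and homogeneous in $v$ of some degree, can be
written
\begin{equation}\label{homol}
G(v,w)=d\pi(v)\,\xi(v,w)+\eta(\pi(v),w),
\end{equation}
where the components of $\xi,\eta$ are smooth and homogeneous of that degree.
\end{lemma}

\begin{proof}
We may assume $\pi_N(v_0)>0$. Taking $r=\pi_N(v,w)$ as radial coordinate, we have
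$\pi(v,w)=r(f_w(t),1)$, where $t$ denotes coordinates on the space of rays. Now (a)
follows from (M1).

For (b), divide $G$ by a power of $\pi_N$ and subtract a multiple of $d\pi(\p_r)$.
The problem becomes that of solving
$G(t,w)=df(t)\xi(t,w)+\eta(f(t),w)$, where $f=f_0$. Apply (M1) to the family
$f+\epsilon G(\cdot,w)$, with parameters $(w,\epsilon)$. Since this family equals
$f$ when $\epsilon=0$,
\[
f+\epsilon G(\cdot,w)=(h_{w,\epsilon}h_{w,0}^{-1})\circ f\circ
(g_{w,0}\,g_{w,\epsilon}^{-1}).
\]
Differentiation at $\epsilon=0$ gives a solution on a neighborhood which may depend
on $G$. Let $E_j$ be the Fr\'echet space of globally smooth triples $(G,\xi,\eta)$
which satisfy the equation for $|t|+|w|\le1/j$. The images of the projections
$E_j\ni(G,\xi,\eta)\mapsto G$ cover the space of all $G$. One of the images is
therefore nonmeager, and by the open mapping theorem that projection is onto.
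\end{proof}

Both conditions are generic for normal operators, in the following sense.

\begin{proposition}\label{generic}
Let $\dim X\ge\dim Y=n$. Near any of its points, a canonical relation
$C\subset T^*X\times T^*Y$ is a $C^\infty$ limit of canonical relations for which
$\pi_R$ is everywhere one-generic and, if $n\le3$, everywhere stable.
\end{proposition}

\begin{proof}
Choose a Lagrangian plane $L_Y$ tangent to $T^*Y$, transversal to the fiber, and
meeting the isotropic space $\{\delta:(0,\delta)\in TC\}$ only in $0$. Then choose
a Lagrangian plane $L_X$ transversal to the fiber and to the Lagrangian plane
$TC\circ L_Y$. In suitable coordinates on $X$ and $Y$ these planes are $\{d\xi=0\}$
and $\{d\eta=0\}$; compare \cite[Thm.~21.2.16]{ho}. Thus $(\xi,\eta)$ are
coordinates on $C$, and $C=\{(-H_\xi,\xi;H_\eta,\eta)\}$ with $H$ homogeneous of
degree one.

We may assume $\eta_n>0$ and work on $\eta_n=1$. The contact class of $\bar\pi_R$
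at a point is determined by the germ of $\xi\mapsto H_\eta(\xi,\eta)$. Add to $H$ the
function $\eta\cdot q(\xi/\eta_n)$, with $q$ polynomial. This changes $H_{\eta_j}$ by
$q_j$ for $j<n$, and changes $H_{\eta_n}$ by $q_n-\xi\cdot\nabla q_n$ plus terms
involving the other $q_j$. As $\xi\ne0$, any prescribed change of a finite jet can be
produced. The assertions follow from the parametric transversality theorem and (M2).
\end{proof}

\section{Distributions associated to a map into a Lagrangian}

Microlocally, every conic Lagrangian is equivalent to
$T_0^*\R^N=\{(w,\omega):w=0\}$. A map into it is a map $\pi:V\to\R^N\setminus0$,
with $V$ an open cone in $\R^M\setminus0$. Fix $v_0\in V$ and put $e=M-N$.

\begin{definition}
A \emph{phase over} $\pi$ is a function $\Phi(w,v)=w\cdot\pi(v,w)$, where $\pi(v,w)$
is real, smooth and homogeneous in $v$, and $\pi(v,0)=\pi(v)$. Let
\[
\Crit\Phi=\{\Phi_v=0\},\qquad
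\Lambda_\Phi=\{(w,\Phi_w):(w,v)\in\Crit\Phi\}.
\]
The class $I^m(\Phi)$ consists, modulo $C^\infty$, of the distributions
\begin{equation}\label{class}
u(w)=\int e^{i\Phi(w,v)}b(w,v)\,dv,\qquad b\in S^{m+\frac N4-\frac M2},
\end{equation}
with $b$ supported in a small conic neighborhood of $(0,v_0)$.
\end{definition}

The set $\Crit\Phi$ contains $\{0\}\times V$, and it is usually singular. Since
$|\Phi_w|$ is comparable to $|v|$, the integral is defined and
$WF(u)\subset\Lambda_\Phi$. For the same reason, a $\Psi$DO of order $k$ with
principal symbol $q$ maps $I^m(\Phi)$ to $I^{m+k}(\Phi)$ and multiplies the leading
term of $b$ by $q(w,\Phi_w)$.

\begin{lemma}\label{division}
Let $\pi$ be one-generic at $v_0$. Near $(0,v_0)$, the differentials $d\Phi_{v_j}$
are independent at the points of $\Crit\Phi$ with $w\ne0$, and every smooth function
vanishing on $\Crit\Phi$ lies in the ideal $\mathcal I$ generated by the
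$\Phi_{v_j}$.
\end{lemma}

\begin{proof}
In terms of row vectors, $\Phi_v=w\,\p_v\pi(v,w)$. Write
\[
\p_v\pi=L\begin{pmatrix}I&0\\0&B\end{pmatrix}R,
\]
with $L,R$ smooth and invertible and $B(v_0,0)=0$. The hypothesis says that the
entries of $B$ have independent differentials in $v$. Hence $wL=(y',y'')$ and the
entries of $B$ form part of a coordinate system, in which $\mathcal I=(y',y''B)$. The
first assertion follows.

A smooth function belongs to an ideal generated by finitely many analytic functions
if its Taylor series at each point belongs to the corresponding formal ideal
\cite[Ch.~VI]{mal}. This condition is clear at points with $y\ne0$. At a point with
$y=0$, the reduction above lets us assume that the point is the origin. The zero set
of $\mathcal I$ is a cone, so each homogeneous Taylor polynomial of our function
vanishes on it. The complex zero set of $y''B$ is the union of $\{y''=0\}$ and a
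vector bundle over $\{y''\ne0\}$, and the real points are Zariski dense in both.
Finally, the polynomial ideal $(y''B)$ is radical, being the ideal of a variety of
complexes \cite{dcs}. Thus the Taylor polynomials belong to $\mathcal I$.
\end{proof}

\begin{proposition}\label{props}
Let $\pi$ be one-generic at $v_0$, and let $u\in I^m(\Phi)$.

(a) In $w\ne0$, the set $\Lambda_\Phi$ is an immersed Lagrangian, and $u$ is a
Lagrangian distribution of order $m$.

(b) If $\omega$ is a regular value of $\pi$, then
$u\in I^{m+\frac e2}(T_0^*\R^N)$ microlocally near $(0,\omega)$. To leading order its
Fourier transform is $(2\pi)^N$ times the pushforward of $b(0,v)\,dv$.

(c) The restriction to $\Crit\Phi$ of the leading term of $b$ determines $u$ modulo
$I^{m-1}(\Phi)$.

(d) There is an $s_0$ such that $P_1\cdots P_ku\in H^{s_0}_{loc}$ for all $k$ and all
first order $\Psi$DOs $P_j$ whose principal symbols vanish on $\Lambda_\Phi$.
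\end{proposition}

\begin{proof}
By Lemma \ref{division}, $\Phi$ is nondegenerate in $w\ne0$, which gives (a). For (b),
use the components of $\pi(v,w)$ as $N$ of the variables of integration, and integrate
out the others. If the leading term of $b$ vanishes on $\Crit\Phi$, it equals
$\sum b_j\Phi_{v_j}$ with homogeneous $b_j$, and an integration by parts lowers the
order. This proves (c). It also shows that each $P_j$ in (d) preserves $I^m(\Phi)$,
and that space is contained in a fixed $H^{s_0}_{loc}$.
\end{proof}

\section{Generic caustics in the marine geometry}

Consider the soundspeeds which equal $1$ in $x_3\le0$ and for which $\log c_0$ and all
its derivatives are bounded, with the Fr\'echet topology of $C^\infty_b(\R^3)$. Fix a
time $T$, a compact target $\Omega\subset\{x_3>0\}$, and a compact set $\Sigma$ of pairs
$(s,r)$ of surface points with $s_2=r_2$ and $s\ne r$. We multiply $F$ on the two sides
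by smooth cutoffs supported in $\Sigma\times(0,T)$ and in $\Omega$. Let $\mathcal C$ be
the open set of soundspeeds satisfying the usual condition on direct rays, in the form
\begin{equation}\label{direct}
\text{no ray from $s$ to $r$, $(s,r)\in\Sigma$, of traveltime at most $2T$ meets
$\Omega$.}
\end{equation}
A ray tangent to the surface stays in it, so no ray from the subsurface grazes.

A \emph{leg} is a pair $(x,\theta)$, with $x_3>0$ and $\theta\in\mathbb S^2$, such that
the ray leaving $x$ in the direction $\theta$ reaches the surface. We use the same word
for that segment of ray. Its \emph{arrival data} $(s,\sigma,t)\in\R^5$ are the point of
arrival, the horizontal slowness there and the traveltime. They form global coordinates
on the open set of legs.

A \emph{broken ray} $\zeta=(x,\theta,\theta')$ is a pair of legs issuing from one point,
with arrival data $(s,\sigma,t)$ and $(r,\rho,t')$. It is \emph{recorded} if
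$x\in\Omega$, $(s,r)\in\Sigma$ and $t+t'\le T$. The pairs $(c_0,\zeta)$ with $\zeta$
recorded form a closed subset of
$\mathcal C\times\Omega\times\mathbb S^2\times\mathbb S^2$. By (\ref{direct}), a recorded
broken ray has $\theta+\theta'\ne0$. Near it we can use the coordinates $(z,\theta)$,
where
\[
z=(x,\nu),\qquad \nu=\frac{\theta+\theta'}{|\theta+\theta'|},\qquad
\theta'=2(\theta\cdot\nu)\nu-\theta .
\]
Put
\[
\Gamma=s_2-r_2,\qquad
D=(s_1,r_1,s_2,\,t+t',\,\sigma_1,\rho_1,\sigma_2+\rho_2).
\]

When $s$ and $r$ vary independently, the forward operator is an FIO of order $\frac12$.
Its immersed canonical relation is parametrized by the broken rays and the frequency
$\tau\ne0$ \cite{nosy,ksv,st}. Restriction to $s_2=r_2$ has order $\frac14$, and the
composition is transverse if $d\Gamma\ne0$ on $\{\Gamma=0\}$. Then $F\in I^{3/4}(C)$. For
each sign of $\tau$, the space of rays of $C$ is $\{\Gamma=0\}$, and up to signs
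\begin{equation}\label{proj}
\bar\pi_R(z,\theta)=z,\qquad \bar\pi_L=D.
\end{equation}

\begin{proposition}\label{genmarine}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal C$ such that the following
hold for $c_0\in\mathcal G$.

(a) $\Gamma$ is versal at every recorded broken ray. Thus $F\in I^{3/4}(C)$ and $\pi_R$
is stable. Where $\pi_R$ is not a submersion, $\Gamma(z,\cdot)$ is contact equivalent to
one of
\begin{equation}\label{list}
A_k:\ \theta_1^2\pm\theta_2^{k+1}\ \ (1\le k\le5),\qquad
D_k:\ \theta_1^2\theta_2\pm\theta_2^{k-1}\ \ (k=4,5).
\end{equation}

(b) If $\zeta\ne\tilde\zeta$ are recorded and $D(\zeta)=D(\tilde\zeta)$, then the branches
of $\pi_L$ at $\zeta$ and $\tilde\zeta$ are transversal.
\end{proposition}

We first show that the soundspeed provides enough perturbations.

\begin{lemma}\label{perturb}
Suppose that $c_0\in\mathcal C$ equals $1$ in $x_3\le\epsilon$, where $\epsilon>0$ and
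$\Omega\subset\{x_3>\epsilon\}$. Consider first variations at $\lambda=0$ under
$c_0\to e^{-\lambda\varphi}c_0$, with $\varphi\in C_0^\infty(\{x_3>0\})$.

(a) At a recorded broken ray, the variation of the $k$-jet of $\Gamma$ in $\theta$ takes
all values, for every $k$.

(b) For $\zeta,\tilde\zeta$ as in Proposition \ref{genmarine}(b), the variation of the
arrival data of the four legs takes all values in $\R^{20}$.
\end{lemma}

\begin{proof}
(a) Each leg crosses the layer $0<x_3<\epsilon$ once. Write $x'=(x_1,x_2)$ and use $x_3$
as parameter. With $x$ fixed, the leg to the source is given in the layer by
$x'=s(\theta)+x_3\mu(\theta)$. The perturbed rays there satisfy
\[
\ddot x'=\lambda(1+|\dot x'|^2)(\nabla_{x'}\varphi-\dot x'\,\p_3\varphi).
\]
Take $\varphi=g(x')\psi(x_3)$ with $\psi\in C_0^\infty(0,\epsilon)$. The variation of the
ray vanishes near $x_3=\epsilon$, so $\delta s=\int x_3\,\delta\ddot x'\,dx_3$. After an
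integration by parts,
\begin{equation}\label{ds}
\delta s_2=(1+|\mu|^2)\int\psi(x_3)
\big[x_3(\p_2g+\mu_2\,\mu\cdot\nabla g)+\mu_2g\big](s+x_3\mu)\,dx_3 .
\end{equation}
Choose a small depth $d>0$ at which the two legs are disjoint and the source leg is not
conjugate to $x$. This is possible because $s\ne r$ and conjugate points along a ray are
isolated. Then $x'=s(\theta)+d\mu(\theta)$ can serve as coordinates in place of $\theta$.
As $\psi$ tends to the point mass at $d$, the expression (\ref{ds}) tends in $C^\infty$ to
a first order differential operator applied to $g$, in which the coefficient of $\p_2$ is
nonzero. Such an operator is onto the $k$-jets. The same is therefore true of (\ref{ds})
when $\psi$ is sufficiently concentrated. If $g$ has small support, the receiver leg is
unaffected, and $\delta\Gamma=\delta s_2$.

(b) First consider one leg $\gamma$, and a small ball which it crosses once, away from its
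endpoints. Let $\varphi$ be supported in the ball. In the metric $c_0^{-2}dx^2$, the
variation field $J$ has zero initial data and satisfies
\[
J''+R(J,\dot\gamma)\dot\gamma=\nabla\varphi-2(\dot\gamma\varphi)\dot\gamma .
\]
The values of $\varphi$ and of its normal gradient along the arc can be prescribed
independently. Beyond the ball, the tangential component of $J$ is
$-\int\varphi(\gamma(t))\,dt$. The normal component can be made equal to any normal Jacobi
field: multiply that field by a function which rises from $0$ to $1$ on the arc, and read
off the right hand side. So the variation of the arrival data takes all values in $\R^5$.

Now $\zeta$ and $\tilde\zeta$ have the same $s$ and $r$. A leg to $s$ shares no arc with a
leg to $r$, for otherwise their union would violate (\ref{direct}). Ray segments without a
common arc meet in finitely many points, and a leg has finitely many self-intersections.
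We may therefore treat the two legs to $s$ separately from the two legs to $r$.

The two legs to $s$ are distinct. Indeed, if they coincided, then $D(\zeta)=D(\tilde\zeta)$
would give the legs to $r$ equal arrival data, so that $\zeta=\tilde\zeta$. If they arrive
with different slownesses, choose for each a ball in the layer which the other three legs
miss. If they arrive with the same slowness, one is a proper final segment of the other.
Then choose one ball on the common part, and one which meets only the longer leg. In
either case the two sets of arrival data can be varied independently. The same argument
applies at $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genmarine}]
Let $\mathcal G_j$ be the set of $c_0\in\mathcal C$ for which $\Gamma$ is versal at all
recorded broken rays, and for which
\[
\Theta(\zeta,\tilde\zeta)=
\big(\Gamma(\zeta),\,\Gamma(\tilde\zeta),\,D(\zeta)-D(\tilde\zeta)\big)\in\R^9
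\]
is a submersion at all its recorded zeros with $\mathrm{dist}(\zeta,\tilde\zeta)\ge1/j$.
There are five variables $z$. By Nakayama's lemma, versality is therefore equivalent to
the same condition modulo functions of $\theta$ vanishing to order six. It is thus an open
condition on a finite jet, and $\mathcal G_j$ is open by compactness. Versality also
forces the ideal $(\Gamma,\Gamma_\theta)$ to have codimension at most five. The singular
germs of two variables with this property are those in (\ref{list}). They are determined
by their $6$-jets, and the other singular $6$-jets with value zero form a semialgebraic
set $W$ of codimension $8$ in the space of all $6$-jets \cite[Part II]{agv}.

To prove that $\mathcal G_j$ is dense, we may translate $c_0$ slightly downward, so that
Lemma \ref{perturb} applies. The components of $\Theta$ are independent linear functions
of the arrival data. By compactness there is a finite family
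$c_\lambda=e^{-\sum\lambda_i\varphi_i}c_0$ such that the $6$-jet $j^6_\theta\Gamma$ and the
map $\Theta$ are submersions with respect to $\lambda$. This holds for small $\lambda$, on
fixed neighborhoods of the broken rays and the pairs in question. By parametric
transversality, for almost every small $\lambda$ the following hold on these
neighborhoods: $0$ is a regular value of $\Theta$, and
$(z,\theta)\mapsto j^6_\theta\Gamma$ is transversal to the classes (\ref{list}) and to the
strata of $W$. Its domain has dimension $7$, so it misses $W$. Transversality to a class in
(\ref{list}) is the versality condition \cite{mar}, which holds trivially where
$\Gamma_\theta\ne0$. Hence $c_\lambda\in\mathcal G_j$.

Take $\mathcal G=\bigcap\mathcal G_j$. Then (a) and (b) follow from (M3) and (\ref{proj}).
\end{proof}

\section{The model phase}

The simplest phase over $\pi$ is the linear one, $\Phi_0(w,v)=w\cdot\pi(v)$. We write
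$I^m(\pi)$ for $I^m(\Phi_0)$, and
\begin{equation}\label{lambda}
\Lambda_\pi=\Lambda_{\Phi_0}=\{(w,\pi(v)):w\cdot d\pi(v)=0\}.
\end{equation}
For stable $\pi$ this is the union of $\{0\}\times\pi(V)$ and the conormal variety of the
set of critical values of $\pi$. If the amplitude does not depend on $w$, we obtain
\[
u_a(w)=\int e^{iw\cdot\pi(v)}a(v)\,dv .
\]
Up to a constant, $u_a$ is the inverse Fourier transform of the measure $\pi_*(a\,dv)$. It
may be regarded as a Lagrangian distribution on $T^*_0\R^N$ whose symbol is singular. For
stable maps these distributions generate the whole class.

\begin{proposition}\label{model}
Let $\pi$ be stable at $v_0$, and let $u\in I^m(\pi)$ have an amplitude $b$ which is
elliptic at $(0,v_0)$. Then $u=Qu_a$ microlocally near $(0,\pi(v_0))$. Here $a$ has the same
leading term as $b(0,\cdot)$, and $Q$ is a $\Psi$DO of order zero whose principal symbol
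equals $1$ on $w=0$. Every element of $I^m(\pi)$ is a difference of two such distributions.
\end{proposition}

\begin{proof}
If $Q=q(w,D)$, then $Qu_a$ has the amplitude $q(w,\pi(v))a(v)$. Also, for a vector field
$\Xi(v,w)$, the expression
\[
\mathcal L\Xi=w\cdot d\pi\,\Xi-i\operatorname{div}_v\Xi
=-i\,e^{-i\Phi_0}\operatorname{div}_v(e^{i\Phi_0}\Xi)
\]
contributes nothing to (\ref{class}). We solve
\begin{equation}\label{ampl}
b\sim q(w,\pi(v))\,a(v)+\mathcal L\Xi
\end{equation}
by series of homogeneous terms $q_j,a_j,\Xi_j$. Let $b_0$ be the leading term of $b$, and
let $a_0=b_0(0,\cdot)$. We work in a fixed conic neighborhood of $(0,v_0)$, on whose closure
$a_0\ne0$ and on which Lemma \ref{triv}(b) applies.

Write $b_0/a_0=1+w\cdot G$, and decompose $G$ by (\ref{homol}). Then $q_0=1+w\cdot\eta$ and
$\Xi_0=a_0\xi$ solve (\ref{ampl}) to leading order, since $\operatorname{div}\Xi_0$ has lower
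degree. At the $j$-th step, let $\rho_j$ be the leading term of the error, and put
$a_j=\rho_j(0,\cdot)$. Write
\[
a_0^{-1}\big(\rho_j-q_0(w,\pi(v))a_j\big)=w\cdot G,
\]
decompose $G$ again, and put $q_j=w\cdot\eta$ and $\Xi_j=a_0\xi$. This removes $\rho_j$. Let
$q,\tilde a,\Xi$ be asymptotic sums.

Let $\psi(v)$ be a conic cutoff which equals $1$ near $v_0$ and is supported in our
neighborhood, and set $a'=\psi\tilde a+(1-\psi)b(0,\cdot)$. For small $w$, the difference
$u-Qu_{a'}$ has the amplitude $b-qa'-\mathcal L(\psi\Xi)$. This is of order $-\infty$ near
$v_0$, and its leading term vanishes on $w=0$. By (M1), $\pi$ is a submersion at all other
points of the fiber through $v_0$. If there are no such points, then $u=Qu_{a'}$ microlocally
near $(0,\pi(v_0))$. Otherwise, as in Proposition \ref{props}(b), the distribution
$Q^{-1}u-u_{a'}$ belongs there to $I^{m-1+e/2}(T_0^*\R^N)$. Its Fourier transform is a
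standard symbol. It therefore equals $u_{a''}$, for a symbol $a''$ of lower order supported
near one of those points. Take $a=a'+a''$.

For the last assertion, write an arbitrary amplitude as a difference of two elliptic ones.
\end{proof}

We now identify the simplest models.

\medskip\noindent\emph{Folds.} Let $\omega'=(\omega_2,\dots,\omega_N)$ and
$\pi(\omega',t)=(\omega_N\mathcal Q(t),\omega')$, where $t\in\R^{e+1}$ has degree zero and
$\mathcal Q$ is a nondegenerate quadratic form. Then $\Lambda_\pi$ lies in the union of
$T^*_0\R^N$ and $\tilde\Lambda=\{w'=0,\ \omega_1=0\}$, which meet cleanly in codimension one.
By stationary phase in $t$,
\[
u_a(w)=\int e^{i(w\cdot\omega-\mu\omega_1/\omega_N)}\,\tilde a(\omega',\mu)\,d\mu\,d\omega,
\]
where $\tilde a$ has order $m+\frac e2-\frac N4$ in $\omega'$ and order $-\frac{e+1}2$ in
$\mu$. Thus $I^m(\pi)\subset I^{m,e/2}(T_0^*\R^N,\tilde\Lambda)$, in the notation of
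\cite[\S3]{fg1}. For $e=0$ and $e=1$ these are the classes found in \cite{no,fel} and in
\cite{fg1}.

\medskip\noindent\emph{Cusps.} Omit the inessential variables, and take
$\bar\pi(t,z)=(z,t^3+zt)$. The second part of (\ref{lambda}) is parametrized by
\[
(t,\mu)\longmapsto(-3t^2,-2t^3;\,-t\mu,\mu).
\]
This is Givental's open umbrella \cite{gi}, as in \cite{fg2,fn}.

\medskip\noindent\emph{The marine models.} Let $\Gamma_0$ be one of the polynomials $A_k$ or
$D_k$ in (\ref{list}), and let $1,g_1,\dots,g_{k-1}$ be a monomial basis of
$\R[\theta]/(\p_\theta\Gamma_0)$. By (M3), the corresponding normal form is
\begin{equation}\label{nf}
\bar\pi(\theta,z_1,\dots,z_4)=
\Big(z_1,\dots,z_4,\ \Gamma_0(\theta)+\sum_{j<k}z_jg_j(\theta)\Big).
\end{equation}
The singular symbol $\pi_*(a\,dv)$ is an integral over the real plane curves of this family.

\section{The general composition theorem}

Let $C_1\circ C_2$ be clean over $C_0$. Let $v_0=(\alpha_0,\beta_0,\gamma_0)\in V$ and
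$N=\dim X+\dim Z$. Choose any homogeneous coordinates on $V$ near $v_0$, and any homogeneous
coordinates $\kappa$ on $C_0$ near $\pi(v_0)$. Then $\pi$ becomes a map into
$\R^N\setminus0$. A prime denotes the usual change of sign in the second covector.

\begin{theorem}\label{main}
Suppose that $\pi$ is stable at $v_0$. There is a homogeneous canonical transformation
$\chi$, from a conic neighborhood of $(0,\pi(v_0))$ in $T^*\R^N$ into $T^*(X\times Z)$, such
that $\chi(0,\kappa(c))=c'$ for $c\in C_0$ and the following hold.

(a) Near $v_0$, the fiber product $\mathcal P$ is identified with $\Crit\Phi_0$, in such a way
that its projection onto $(C_1\circ C_2)'$ becomes $(w,v)\mapsto\chi(w,\pi(v))$. Thus, locally,
$(C_1\circ C_2)'=\chi(\Lambda_\pi)$.

(b) Let $A_j\in I^{m_j}(C_j)$ be microsupported sufficiently near $(\alpha_0,\beta_0)$ and
$(\beta_0,\gamma_0)$, respectively. Let $U$ be an elliptic FIO of order zero associated with
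$\chi$. Then the kernel $K$ of $A_1A_2$ satisfies
\[
K\in U\,I^{m_1+m_2}(\pi).
\]
On $\mathcal P$, the leading term of its amplitude is the product of the principal symbols of
$A_1$ and $A_2$ with a nonvanishing factor independent of these operators.

(c) If $A_1$ and $A_2$ are elliptic at those points, then $U$ can be chosen so that,
microlocally near $(\alpha_0,\gamma_0)'$,
\[
K=U\Big(\int e^{iw\cdot\pi(v)}a(v)\,dv\Big),\qquad
a\in S^{m_1+m_2-\frac N4-\frac e2},
\]
with $a$ elliptic at $v_0$.

If $\pi$ is only one-generic at $v_0$, then (a) and (b) hold with some phase $\Phi$ over $\pi$
in place of $\Phi_0$, the projection in (a) being $\chi(w,\Phi_w)$. In either case $A_1A_2$ is
an FIO of order $m_1+m_2$ away from $C_0$, and of order $m_1+m_2+\frac e2$ near the regular
values of $\pi$. Moreover, $K$ has iterated regularity with respect to $(C_1\circ C_2)'$, in
the sense of Proposition \ref{props}(d).
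\end{theorem}

By (\ref{normal}), the theorem applies to $F^*F$ wherever $\pi_R$ is stable, and gives
(\ref{intro}). In the same way it applies to $FF^*$ wherever $\pi_L$ is stable, for instance at
a cross cap. Since the coordinates are arbitrary, $\pi$ may be replaced by its normal form. For
the seismic problem we obtain the following.

\begin{theorem}\label{marine}
For $c_0$ in the dense $G_\delta$ set $\mathcal G$ of Proposition \ref{genmarine}, the marine
normal operator $F^*F$ is a finite sum of
\begin{itemize}
\item[(i)] a $\Psi$DO of order $2$;
\item[(ii)] FIOs of order $\frac32$; and
\item[(iii)] operators with kernels in $U\,I^{3/2}(\pi)$, where $U$ is an elliptic FIO of order
zero whose canonical transformation maps $T_0^*\R^6$ into $\Delta'$, and $\pi$ is one of the
maps (\ref{nf}) of type $A_1,\dots,A_5,D_4$ or $D_5$.
\end{itemize}
In particular, microlocally away from $\Delta$, the operator $F^*F$ is a finite sum of FIOs of
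order $\frac32$.
\end{theorem}

The proof of Theorem \ref{main} begins with a preliminary normal form, for which no hypothesis
on $\pi$ is needed. By \cite[Thm.~21.2.16]{ho}, there are coordinates $w$ on $X\times Z$, not
necessarily of product form, in which
\[
C_0'=\{(\nabla H(\omega),\omega)\},
\]
with $H$ homogeneous of degree one. Thus $\omega=k\circ\kappa$ on $C_0$, for a homogeneous
diffeomorphism $k$. Extend $H$ to $\R^N\setminus0$. The multiplier $e^{-iH(D)}$ is an elliptic
FIO associated with $\chi_H(w,\omega)=(w+\nabla H(\omega),\omega)$.

\begin{proposition}\label{weak}
There is a phase $\Phi$ over $k\circ\pi$ such that $e^{iH(D)}K\in I^{m_1+m_2}(\Phi)$. The set
$\Crit\Phi$ is identified with $\mathcal P$, whose projection becomes
$(w,v)\mapsto\chi_H(w,\Phi_w)$. The leading term of the amplitude is as in Theorem
\ref{main}(b).
\end{proposition}

\begin{proof}
Represent $A_1$ and $A_2$ by nondegenerate phase functions $\phi_1(x,y,\theta_1)$ and
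$\phi_2(y,z,\theta_2)$, with amplitudes $a_1$ and $a_2$. Let $\tilde w$ denote the coordinates
of $(x,z)$. Then
\begin{gather*}
e^{iH(D)}K(w)=(2\pi)^{-N}\int e^{i(w\cdot\omega+\Psi)}a_1a_2\,
d\tilde w\,dy\,d\theta_1\,d\theta_2\,d\omega,\\
\Psi=\phi_1+\phi_2-\tilde w\cdot\omega+H(\omega).
\end{gather*}
Introduce the homogeneous variables
$\vartheta=(|\omega|\tilde w,|\omega|y,\theta_1,\theta_2,\omega)\in\R^{M'}$. Integration by parts
in $y$ and $\tilde w$ restricts the integral, modulo $C^\infty$, to a small conic neighborhood
of the ray determined by $v_0$. With the Jacobian included, the amplitude has order
$m_1+m_2+\frac N4-\frac{M'}2$.

The critical points of $\Psi$ are given by
\begin{gather*}
\p_{\theta_1}\phi_1=0,\qquad \p_{\theta_2}\phi_2=0,\qquad \tilde w=\nabla H(\omega),\\
\p_y(\phi_1+\phi_2)=0,\qquad \p_{\tilde w}(\phi_1+\phi_2)=\omega .
\end{gather*}
The equations in the first line parametrize $C_1$, $C_2$ and $C_0$. Those in the second say
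that the three points have matching covectors. So the critical set of $\Psi$ is $V$. Since the
three phases are nondegenerate, the linearized equations in the first line parametrize the
tangent spaces of $C_1$, $C_2$ and $C_0$. By Definition \ref{def-clean}, the kernel of the
Hessian of $\Psi$ is therefore $TV$.

Extend the coordinates $v$ on $V$ to homogeneous coordinates $\vartheta=(v,\vartheta'')$ with
$V=\{\vartheta''=0\}$. The Hessian of $\Psi$ in $\vartheta''$ is nonsingular. For small $w$, the
function $w\cdot\omega+\Psi$ thus has a unique critical point $\vartheta''(w,v)$ near $0$, and
$\vartheta''(0,v)=0$. Let $\Phi(w,v)$ be the critical value. By Euler's identity $\Psi$ vanishes
on $V$, so
\[
\Phi(0,v)=0,\qquad \Phi_w(0,v)=\omega|_V=k(\pi(v)).
\]
By Taylor's formula, $\Phi$ is a phase over $k\circ\pi$.

Stationary phase in $\vartheta''$ now gives (\ref{class}) with $m=m_1+m_2$. The leading term of
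$b$ is that of $a_1a_2$, evaluated at the critical point and multiplied by a nonvanishing factor.
Finally, $\Crit\Phi$ is the critical set of $w\cdot\omega+\Psi$ in all the variables $\vartheta$.
It is given by the five equations above, with the third replaced by
$w=\tilde w-\nabla H(\omega)$. This set is $\mathcal P$, and on it
$(\tilde w,\omega)=\chi_H(w,\Phi_w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ be stable, and write the phase of Proposition \ref{weak} as
$\Phi=w\cdot k(\pi(v,w))$. Lemma \ref{triv}(a) gives
\[
\Phi(w,g_w(v))=S(w,\pi(v)),\qquad S(w,\omega)=w\cdot k(h_w(\omega)).
\]
After this change of the variables of integration,
\begin{equation}\label{factor}
e^{iH(D)}K(w)=\int e^{iS(w,\pi(v))}b(w,v)\,dv .
\end{equation}
At $w=0$ we have $S_{w\omega}=dk$, which is invertible. Hence $S$ generates a homogeneous
canonical transformation $\chi_S(S_\omega,\omega)=(w,S_w)$, and
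$\chi_S(0,\omega)=(0,k(\omega))$. Put $\chi=\chi_H\circ\chi_S$, so that $\chi(0,\kappa(c))=c'$.
The critical set of the phase in (\ref{factor}) is $\{S_\omega\cdot d\pi=0\}$. The
diffeomorphism $(w,v)\mapsto(S_\omega(w,\pi(v)),v)$ carries it to $\Crit\Phi_0$. This proves (a).

The operator $U^{-1}e^{-iH(D)}$ is associated with $\chi_S^{-1}$. Its kernel can therefore be
written $\int e^{i(\hat w\cdot\omega-S(w,\omega))}q(w,\omega)\,d\omega$, with $q$ elliptic of
order zero. Applying it to (\ref{factor}), we meet the phase
\[
\hat w\cdot\omega-S(w,\omega)+S(w,\pi(v)).
\]
In the variables $(w,\omega)$ this has a unique critical point, given by $\omega=\pi(v)$ and
$\hat w=S_\omega(w,\omega)$. The critical point is nondegenerate, and the critical value is
$\hat w\cdot\pi(v)$. By stationary phase, $U^{-1}K\in I^{m_1+m_2}(\pi)$, and the leading term of
the amplitude is a nonvanishing multiple of that of $b$. This proves (b).

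In the elliptic case, Proposition \ref{model} gives $U^{-1}K=Qu_a$. Replacing $U$ by $UQ$ proves
(c).

If $\pi$ is only one-generic, carry out the same computation with $S(w,\omega)=w\cdot k(\omega)$
and without the change of variables $g_w$. The phase is then
$\hat w\cdot\omega-S(w,\omega)+\Phi(w,v)$. For $\hat w=0$ it has the nondegenerate critical point
$w=0$, $\omega=\pi(v)$. Its critical value is therefore
$\hat w\cdot\pi(v)+O(|\hat w|^2|v|)$, which is a phase over $\pi$. Elimination of $(w,\omega)$
identifies the critical sets as before. The remaining assertions follow from Proposition
\ref{props} and Egorov's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marine}]
The recorded broken rays form a compact set, and $\pi_R$ is stable at each of them. Use a finite
partition of unity on $\{\Gamma=0\}$, for each sign of $\tau$, to write $F=\sum F_i$. Take it so
fine that whenever the supports of $F_i$ and $F_j$ meet, their union lies in a neighborhood to
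which Theorem \ref{main} applies. For such a pair, $F_i^*F_j$ is of type (i) if $\pi_R$ is a
submersion there, since $m_1+m_2=\frac32$ and $e=1$. Otherwise it is of type (iii), by Proposition
\ref{genmarine}(a) and (M3). If the supports are disjoint, the composition is transverse by
Proposition \ref{genmarine}(b), and $F_i^*F_j$ is of type (ii) by H\"ormander's theorem
\cite[Thm.~25.2.3]{ho}. The last statement follows from Proposition \ref{props}(a).
\end{proof}

\begin{remark}
For a single source $s$, the map $\bar\pi_R$ is the product of the spatial projection of the
Lagrangian of rays from $s$ with the identity in the variable $\nu$ of \S4. Theorem \ref{main}
therefore covers swallowtail caustics as well as folds and cusps. It does not cover umbilic
caustics or blowdowns, which are not stable as maps. Some hypothesis on $\pi$ is necessary for the
normal form. For averages over translates of the plane curve $(t,t^4)$, both projections are
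injective, so $C^t\circ C\subset\Delta$. But $\pi_R$ has critical points, so $\Lambda_{\pi_R}$ is
not contained in $\{w=0\}$.
\end{remark}

\begin{remark}
The transformation $\chi$ mixes the two factors of $T^*X\times T^*Z$. This is why one model
suffices for each singularity. It also means that Theorem \ref{main} does not determine the
projections of the artifact relation to the two factors, which for folded cross caps are studied
in \cite{fg1}. Nor does it give Sobolev estimates for the operators, such as those of \cite{fgp},
or parametrices. We have not addressed these questions for the new classes.
\end{remark}

\end{document}
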